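\documentclass[12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LP}{\mathrm{LP}}

\title{The Approximation Ratio of the $k$-Opt Heuristic for Metric TSP with Fixed and Growing $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Opt heuristic shortens a traveling salesman tour by exchanging up to $k$ edges at a time. For metric instances with $n$ cities, its approximation ratio is $\sqrt{n/2}$ if $k=2$. For a general fixed $k$, the ratio was known in terms of graphs of large girth up to a factor $O(\log n)$. We remove this factor: for every fixed $k$, the ratio has the same order as the largest average degree of a graph with at most $n$ edges and girth at least $2k$. We also show that the ratio is $\Theta(\log n/\log k)$ whenever $64\log n/\log\log n\le k\le n$. Thus it is bounded if and only if $k=n^{\Omega(1)}$. For $k=2$, the bound $\sqrt{n/2}$ holds even with respect to the subtour LP.
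\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; metric TSP; $k$-Opt; approximation ratio; girth}

\section{Introduction}

The metric Traveling Salesman Problem (TSP) asks for a shortest tour through $n$ cities whose distances obey the triangle inequality. It is NP-hard~\cite{Kar}, and Christofides' algorithm~\cite{Chr} approximates it within a factor of $3/2$. In practice, good tours are mostly found by local search~\cite{LK}. The basic method of this kind is the \emph{$k$-Opt heuristic}, which exchanges at most $k$ edges of the current tour whenever this makes the tour shorter. The tours at which it stops are called \emph{$k$-optimal}. We write $\rho_k(n)$ for its approximation ratio on metric instances with $n$ cities.

In 1999, Chandra, Karloff, and Tovey~\cite{CKT} proved $\rho_2(n)\le4\sqrt n$ and a lower bound of order $n^{1/(2k)}$ for fixed $k$. In 2019, Hougardy, Zaiser, and Zhong~\cite{HZZ} showed that $\rho_2(n)\le\sqrt{n/2}$, with equality for infinitely many $n$. Zhong~\cite{Zho} extended the order of this bound to $O(n^{1/k})$ for every fixed $k$ and matched it for $k=3,4,6$. For the other fixed values of $k$, he gave upper and lower bounds in terms of the maximum number of edges in a graph of girth at least $2k$. They match if this number has the order of a power of the number of vertices, as the Erd\H{o}s girth conjecture predicts. Without such an assumption they leave a gap of $O(\log n)$.

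Much less was known if $k$ grows with $n$. Rosenkrantz, Stearns, and Lewis~\cite{RSL} proved a lower bound of $2-2/n$ for $k\le n/4$. Brodowsky, Hougardy, and Zhong~\cite{BHZ} remark that the bound $O(n^{1/k})$ gives a constant ratio for $k=\Omega(\log n)$. However, the constant in that bound depends on $k$, and we will see that the ratio is unbounded for $k=\Theta(\log n)$.

Our main result covers all $k$. Let
\[
\gamma_k(n):=\max\left\{\frac{|E(H)|}{|V(H)|} : H \text{ is a graph with } |E(H)|\le n \text{ and girth at least } 2k\right\}.
\]
Throughout, logarithms are binary and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $2\le k\le n$,
\begin{align*}
\rho_k(n)&=O\left(\min\left\{k^2\log k\cdot\gamma_k(n),\; n^{32/k}\right\}+\frac{\log n}{\log k}\right),\\
\rho_k(n)&=\Omega\left(\gamma_k(n)+\frac{\log n}{\log k}\right).
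\end{align*}
\end{theorem}

This determines the order of the ratio in two ranges, without any conjecture.

\begin{corollary}\label{cor:main}
For every fixed $k\ge2$, the ratio $\rho_k(n)$ is within a constant factor of $\gamma_k(n)$. For $64\log n/\log\log n\le k\le n$, we have $\rho_k(n)=\Theta(\log n/\log k)$. The ratio is bounded if and only if $k=n^{\Omega(1)}$.
\end{corollary}

Between these two ranges, our bounds differ by a factor $O(k^2\log k)$. The growth of $\gamma_k$ itself is an open problem of extremal graph theory for $k\notin\{2,3,4,6\}$. For $k=2$, we also strengthen the theorem of~\cite{HZZ} while keeping its constant.

\begin{theorem}\label{thm:lp}
In a metric TSP instance with $n$ cities, every 2-optimal tour has length at most $\sqrt{n/2}$ times the value of the subtour LP. The factor is attained for infinitely many $n$.
\end{theorem}

Section~\ref{sec:notation} fixes the notation and derives Corollary~\ref{cor:main}. Section~\ref{sec:upper} proves the upper bound of Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:lp}. The instances for the lower bound are constructed in Section~\ref{sec:lower}.

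\section{Metric TSP and the $k$-Opt Heuristic}\label{sec:notation}

An instance consists of a set $V$ of $n$ cities and symmetric distances $c(u,v)\ge0$ that satisfy the triangle inequality. As in~\cite{HZZ}, distinct cities may have distance~$0$. A \emph{tour} is a Hamiltonian cycle in the complete graph on $V$. For a graph or a set of edges $Z$, we denote its total length by $c(Z)$. A \emph{$k$-change} replaces at most $k$ edges of a tour so that the result is a tour. It is \emph{improving} if the length decreases.

\medskip
\framebox{\parbox{11cm}{
\textbf{$k$-Opt heuristic} $(V,c)$\\[2mm]
1~ let $T$ be any tour\\
2~ \texttt{while} $T$ admits an improving $k$-change\\
3~ ~~~~ apply such a change to $T$\\
4~ \texttt{return} $T$}}
\medskip

Since the first tour is arbitrary, $\rho_k(n)$ is the supremum of $c(T)/c(T^*)$ over all instances with $n$ cities and $c(T^*)>0$, where $T$ is $k$-optimal and $T^*$ is a shortest tour.

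We orient every tour, so that each of its edges has a \emph{tail} and a \emph{head}. Replacing two edges $(a,b)$ and $(x,y)$ by $\{a,x\}$ and $\{b,y\}$ is a 2-change. Hence any two distinct edges of a $k$-optimal tour satisfy
\begin{equation}\label{eq:2opt}
c(a,x)+c(b,y)\ge c(a,b)+c(x,y).
\end{equation}

We will use the standard estimates
\begin{equation}\label{eq:gamma}
\tfrac16\, n^{1/(2k)}\le\gamma_k(n)\le n^{1/k}+1 .
\end{equation}
For the upper estimate, a graph attaining $\gamma=\gamma_k(n)>1$ has a subgraph of minimum degree at least $\gamma$. At least $(\gamma-1)^k$ non-backtracking walks of length $k$ start at any vertex of this subgraph. Their last edges are distinct because the girth is at least $2k$, so $(\gamma-1)^k\le n$.

For the lower estimate, let $\delta=\lfloor n^{1/(2k)}\rfloor$. If $\delta<3$, a single edge suffices. Otherwise, by~\cite[Theorem III.1.4$'$]{Bol}, a $\delta$-regular graph with $2m$ vertices and girth at least $2k$ exists for every $m\ge((\delta-1)^{2k-1}-1)/(\delta-2)$. We take $m=\delta^{2k-1}$.

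Corollary~\ref{cor:main} now follows from Theorem~\ref{thm:main}. For fixed $k$, the term $\gamma_k(n)$ dominates $\log n$ by~\eqref{eq:gamma}. For $64\log n/\log\log n\le k\le\log n$, we have $n^{32/k}\le\sqrt{\log n}=O(\log n/\log k)$. For $k>\log n$, the term $n^{32/k}$ is bounded. Finally, $\log n/\log k$ is bounded exactly if $k=n^{\Omega(1)}$.

\section{The Upper Bound on the Approximation Ratio}\label{sec:upper}

Zhong~\cite{Zho} bounds the edges of each length class separately and adds up the results. This loses a factor of up to the number of classes, which is logarithmic in $n$. We instead charge the classes to one decreasing potential. Potentials that span many scales were used for light spanners by Chechik and Wulff-Nilsen~\cite{CW} and by Le and Solomon~\cite{LS}. Ours is the sum of the diameters in a cover of a shortest tour, as in the definition of Hausdorff measure. It also allows us to treat $\Theta(\log k)$ classes at the price of one.

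\begin{theorem}\label{thm:upper}
The approximation ratio of the $k$-Opt heuristic for metric TSP is $O\big(\min\{k^2\log k\cdot\gamma_k(n),\,n^{32/k}\}+\log n/\log k\big)$.
\end{theorem}

In Sections~\ref{sec:exchange} to~\ref{sec:sum}, $T$ is a $k$-optimal tour and the distances are scaled so that a shortest tour has length~$1$.

\subsection{Consequences of $k$-Optimality}\label{sec:exchange}

Removing edges from $T$ may disconnect it in a way that is expensive to repair. The first lemma sets aside a light set of edges to prevent this.

\begin{lemma}\label{lem:pair}
There is a set $F\subseteq E(T)$ with $c(F)\le4$ and the following property. Let $Z\subseteq E(T)\setminus F$ with $|Z|\le k/8$, and split the $2|Z|$ ends of these edges, counted with multiplicity, into pairs. Then the distances within the pairs sum to at least $c(Z)/2$.
\end{lemma}

\begin{proof}
Put $c'(e)=c(e)/4$ for $e\in E(T)$ and $c'(e)=c(e)$ for all other edges. Let $M$ be a minimum spanning tree for $c'$, and let $F=E(M)\cap E(T)$. Then $c(F)\le4c'(M)\le4$.

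Let $Z\ne\emptyset$ be as in the statement, and contract the $|Z|$ components of $T-Z$. Every edge outside $M$ is a $c'$-heaviest edge of its fundamental cycle. Hence the contracted graph has a $c'$-minimum spanning tree $L\subseteq E(M)$. As $Z$ connects the contracted graph, $c'(L)\le c(Z)/4$. An edge of $L$ does not lie in $T-Z$, since it joins two components. It does not lie in $Z$ either, since $Z\cap F=\emptyset$. Therefore $c(L)=c'(L)\le c(Z)/4$.

Let $J$ be the given pairing. Adding $J$ and two copies of $L$ to $T-Z$ yields a connected multigraph with even degrees. Shortcut an Euler tour of it to a tour $T'$. At most $4|Z|$ cities are ends of edges in $Z\cup L$, and all other cities have degree~$2$ in the multigraph. An edge of $T$ between two of these other cities survives the shortcutting. So $T'$ misses at most $8|Z|\le k$ edges of $T$, and
\[
c(T)\le c(T')\le c(T)-c(Z)+c(J)+c(Z)/2 .
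\]
This gives $c(J)\ge c(Z)/2$.\hfill\qed
\end{proof}

Fix this set $F$. For $\kappa\ge2$ and $\Gamma\ge1$, we call $T$ \emph{$(\kappa,\Gamma)$-sparse} if the following holds for all $t>0$. Whenever $A\subseteq E(T)\setminus F$ consists of edges with lengths in $[t,2t)$ whose ends can be partitioned into $N$ \emph{clusters} of diameter at most $t/\kappa$, we have $|A|\le\Gamma N$. Note that the two ends of an edge in $A$ lie in different clusters.

\begin{lemma}\label{lem:sparse1}
The tour $T$ is $(3,\,2n^{32/k})$-sparse.
\end{lemma}

\begin{proof}
For $k<32$, this follows from $|A|\le n$. Otherwise, contract the clusters. A cycle formed by a set $Z$ of at most $k/8$ edges of $A$ would give a pairing of cost at most $|Z|t/3<c(Z)/2$, contrary to Lemma~\ref{lem:pair}. So the contracted graph is simple and has girth at least $2h$, where $h=\lfloor k/16\rfloor\ge\max\{2,k/32\}$. By~\eqref{eq:gamma}, $|A|\le\gamma_h(n)N\le2n^{32/k}N$.\hfill\qed
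\end{proof}

The next lemma is Zhong's girth argument~\cite{Zho}. We include a short proof because we need the dependence on $k$.

\begin{lemma}\label{lem:sparse2}
The tour $T$ is $(2k,\,4k\gamma_k(n))$-sparse.
\end{lemma}

\begin{proof}
Since $(1+1/k)^k\ge2$, we can split $A$ into $k$ classes, each with lengths in an interval $[t',(1+1/k)t')$ with $t'\ge t$. Fix one class. Color the clusters red and blue, and keep only the edges with a red tail and a blue head. A random coloring shows that we can keep at least a quarter of the class. The kept edges are pairwise vertex-disjoint, and contracting the clusters turns them into a bipartite multigraph. It suffices to show that this multigraph has no cycle of length $2h$ with $1\le h\le k-1$, since it then has at most $\gamma_k(n)N$ edges.

Suppose that $e_1,\dots,e_{2h}$ is such a cycle. Write $e_i=\{x_i,y_i\}$, where $y_i$ and $x_{i+1}$ share a cluster (indices modulo $2h$) and $x_i$ is the tail exactly for odd $i$. For $R\subseteq\{1,\dots,2h\}$ with $|R|\ge2$, let $T_R$ be the 2-regular multigraph obtained from $T$ as follows. For each $i\in R$, delete $e_i$ and add the \emph{link} $\{y_i,x_{i'}\}$, where $i'$ is the cyclic successor of $i$ in $R$. Dropping $i$ from $R$ replaces the links at $x_i$ and $y_i$ by $e_i$ and one new link.

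Start with $R=\{1,\dots,2h\}$. Each of the $2h$ remaining paths of $T$ runs from a head to a tail, while each link joins two heads or two tails. So every cycle of $T_R$ contains at least two paths, and there are at most $h$ cycles. As long as $T_R$ is disconnected, some $e_i$ with $i\in R$ joins two of its cycles, and dropping $i$ merges them. We arrive at a tour $T_R$ with $|R|\ge h+1$.

Suppose that $|R|>h+1$, and orient $T_R$. Call a link \emph{forward} if it is traversed from its $y$-end to its $x$-end. We claim that some links are forward and some are not. Otherwise, every remaining path of $T$ has one $x$-end and one $y$-end. The path from the head of $e_i$ to the tail of $e_j$ has this property only if $i\equiv j\pmod2$. So all elements of $R$ have the same parity, contradicting $|R|>h$.

By the claim, there is an $i\in R$ for which exactly one of the links at $x_i$ and $y_i$ is forward. Then $x_i$ and $y_i$ are both heads or both tails of these links. Dropping $i$ is therefore a 2-change, and the result is again a tour. Repeating this, we reach a tour $T_R$ with $|R|=h+1\le k$.

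The deleted edges have total length at least $(h+1)t'$. By the triangle inequality, the links have total length at most
\[
\sum_{i\notin R}c(e_i)+2h\cdot\frac{t}{2k}<(h-1)\Big(1+\frac1k\Big)t'+t'\le(h+1)t' .
\]
This is an improving $k$-change, a contradiction.\hfill\qed
\end{proof}

\subsection{Covers of a Shortest Tour}\label{sec:cover}

Following~\cite{HZZ}, we place the cities on a circle $X$ of circumference~$1$ according to a shortest tour. Let $d$ be the distance along the circle. We extend $c$ to $X$ by
\[
c(x,y):=\min\Big\{d(x,y),\ \min_{u,v\in V}\big(d(x,u)+c(u,v)+d(v,y)\big)\Big\}.
\]
As $c\le d$ on $V$, this preserves the distances between cities and satisfies the triangle inequality. Moreover, $c\le d$ on $X$, so $c$ is continuous. From now on, distances, diameters, and closed balls $B(x,r)$ refer to $c$.

A \emph{cover} is a finite family of closed sets with union $X$. The \emph{weight} of a family is the sum of the diameters of its members. Arcs of $X$ are connected, so for every cover and every arc from $x$ to $y$ there is a \emph{chain}: a sequence of distinct members $U_1,\dots,U_m$ that meet the arc, such that $x\in U_1$, $y\in U_m$, and consecutive members intersect. Its weight is at least $c(x,y)$.

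Fix $\kappa\ge2$ and let $j_0=-\lceil\log n\rceil-\lceil\log\kappa\rceil-10$. The cover $\U_{j_0}$ consists of $2^{-j_0}$ closed arcs of length $2^{j_0}$ and has weight at most~$1$. For $j>j_0$, we obtain $\U_j$ from $\U_{j-1}$ by the following \emph{round $j$}.

\begin{quote}
While there is a point $x$ such that the members contained in $B(x,2^{j-1})$ have weight at least $2^{j+1}$, replace these members by their union, and call $x$ a \emph{center of level $j$}.
\end{quote}

The union has diameter at most $2^j$. So each step lowers the weight by at least $2^j$, and by at least half the weight of the replaced members. Let $\Delta_j$ be the total decrease in round $j$. Then
\begin{equation}\label{eq:delta}
\sum_{j>j_0}\Delta_j\le1,
\end{equation}
and the construction has the following properties.
\begin{itemize}
\item[(a)] The members of $\U_j$ have diameter at most $2^j$. For $j>j_0$, those contained in any one ball of radius $2^{j-1}$ have weight less than $2^{j+1}$.
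\item[(b)] There are at most $2^{-j}\Delta_j$ centers of level $j$. The members replaced in round $j$ have weight at most $2\Delta_j$.
\item[(c)] If $h\ge j_0$ and $U\in\U_j$ has diameter greater than $2^h$, then $U\subseteq B(x,2^{g-1})$ for a center $x$ of some level $g$ with $h<g\le j$.
\end{itemize}

A few balls can contain many well-separated points only if the weight drops.

\begin{lemma}\label{lem:pack}
Let $j_0\le h\le g-3$. Suppose that the points of a finite set $Y\subseteq X$ have pairwise distances greater than $3\cdot2^h$ and are covered by $p$ balls of radius $2^{g-2}$. Then
\[
2^h|Y|\le2^{g+1}p+2\sum_{j=h+1}^{g}\Delta_j .
\]
\end{lemma}

\begin{proof}
We may assume $|Y|\ge2$. From each $y\in Y$, follow the circle up to the first point at distance $2^h$ from $y$, and take a chain in $\U_h$ for this arc. It has weight at least $2^h$, and its members lie in $B(y,2^{h+1})$. No member belongs to the chains of two points, as these would have distance at most $3\cdot2^h$.

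All these members lie in the $p$ balls once the radii are enlarged to $2^{g-1}$. By~(a), those that are still present in $\U_g$ have weight at most $2^{g+1}p$. The others are replaced in the rounds $h+1,\dots,g$, and (b) bounds their weight.\hfill\qed
\end{proof}

\subsection{Summing over All Lengths}\label{sec:sum}

By Lemmas~\ref{lem:sparse1} and~\ref{lem:sparse2}, the following statement implies Theorem~\ref{thm:upper}.

\begin{proposition}\label{prop:sum}
If $T$ is $(\kappa,\Gamma)$-sparse, then $c(T)=O(\Gamma\kappa\log\kappa+\log n/\log k)$.
\end{proposition}

The edges in $F$ and the edges shorter than $1/n$ have total length at most~$5$, and we ignore them. Each other edge $e$ of $T$ has a \emph{level} $i$, defined by $2^i\le c(e)<2^{i+1}$. Since $c(e)\le1/2$, we have $-\log n-1<i\le-1$.

We say that $e$ \emph{sees} level $j$ if one of its ends is within distance $2^{j+1}$ of a center of level $j$. An edge of level $i$ is \emph{crowded} if it sees one of the levels $i-3,\dots,i+5$. Otherwise it is \emph{free}.

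\begin{lemma}\label{lem:crowded}
The crowded edges have total length $O(\Gamma\kappa\log\kappa)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of crowded edges of level $i$. Put $s=\lceil\log(6\kappa)\rceil\ge4$ and $h=i-s$. Among the ends of the edges in $A$, choose a maximal set $Y$ with pairwise distances greater than $3\cdot2^h$. Assigning each end to a nearest point of $Y$ gives at most $|Y|$ clusters of diameter at most $6\cdot2^h\le2^i/\kappa$. Hence $c(A)\le2^{i+1}\Gamma|Y|$.

Both ends of an edge in $A$ are within distance $2^{i+7}$ of a center of one of the levels $i-3,\dots,i+5$. By~(b), there are at most $2^{3-i}\sum_{j=i-3}^{i+5}\Delta_j$ such centers. Lemma~\ref{lem:pack} with $g=i+9$ yields
\[
c(A)\le2^{s+1}\Gamma\cdot2^h|Y|\le2^{s+1}\Gamma\,(2^{13}+2)\sum_{j=i-s+1}^{i+9}\Delta_j .
\]
When we sum over $i$, each $\Delta_j$ occurs at most $s+9$ times. The claim follows from~\eqref{eq:delta} and $2^s<12\kappa$.\hfill\qed
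\end{proof}

We now collect the free edges into groups. Let $\ell=\max\{1,\lfloor\log k\rfloor-12\}$, and call an integer $j$ a \emph{checkpoint} if $j\equiv5\pmod\ell$. The \emph{stopping level} of a free edge of level $i$ is the smallest $j\ge i+6$ such that the edge sees level $j$ or $j$ is a checkpoint. It satisfies
\begin{equation}\label{eq:stop}
i+6\le j\le\min\{i+5+\ell,\,5\}.
\end{equation}
The edge sees none of the levels $i-3,\dots,j-1$.

Among the tails of the free edges with stopping level $j$, choose a maximal set $Y_j$ with pairwise distances greater than $2^{j-5}$. Assign each of these edges to a point $z\in Y_j$ within distance $2^{j-5}$ of its tail. The edges assigned to the same $z\in Y_j$ form a \emph{group} with stopping level $j$. We show that a group lies close to a short connected graph, and deduce that the group itself is short.

\begin{lemma}\label{lem:tree}
For every group $G$ with stopping level $j$, there is a connected graph $S$ on points of $X$ with $c(S)\le2^{j+1}$ such that each end of each edge $e\in G$ is within distance $c(e)/8$ of a vertex of $S$.
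\end{lemma}

\begin{proof}
Let $G$ belong to $z\in Y_j$, and put $t=2^{j-5}$. Consider an end $v$ of an edge $e\in G$ of level $i$. By~\eqref{eq:stop} we have $c(e)<t$, so $c(v,z)\le2t$. We first note that
\begin{equation}\label{eq:whitney}
\diam U\le\max\{2^{i-4},\dist(v,U)\}\qquad\text{for all }U\in\U_{j-1}.
\end{equation}
Indeed, if $\diam U>2^{i-4}$, then (c) gives $U\subseteq B(x,2^{g-1})$ for a center $x$ of a level $g\in\{i-3,\dots,j-1\}$. As $e$ does not see level $g$, we get $\dist(v,U)\ge2^{g+1}-2^{g-1}>\diam U$.

Follow the circle from $v$ up to the first point whose distance from $v$ is $c(v,z)$, and fix a chain in $\U_{j-1}$ for this arc. Its weight is at least $c(v,z)$. Its members are within distance $2t$ of $v$, so by~\eqref{eq:whitney} they have diameter at most $2t$. Hence they lie in $B(z,6t)\subseteq B(z,2^{j-2})$. By~(a), the members that occur in the chain of at least one end have total weight less than $2^j$.

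We start with $S=\{z\}$ and process the ends one by one, \emph{marking} members of their chains. We maintain that every marked member contains a vertex of $S$, and that $c(S)$ is at most twice the weight of the marked members. This will give $c(S)\le2^{j+1}$.

Let $U_1,\dots,U_m$ be the chain of the current end $v$. Put $v_1=v$ and choose $v_b\in U_{b-1}\cap U_b$ for $2\le b\le m$. If no member of the chain is marked, add the path $z,v_1,\dots,v_m$ to $S$ and mark the whole chain. The path is at most twice as long as the weight of the chain.

Otherwise, let $U_a$ be the first marked member, and let $u\in U_a$ be a vertex of $S$. Put $\omega=\sum_{b<a}\diam U_b$, so that $\dist(v,U_a)\le\omega$. If $\diam U_a\le\omega$, add the path $v_1,\dots,v_a,u$, which has length at most $2\omega$, and mark $U_1,\dots,U_{a-1}$. If $\diam U_a>\omega$, then~\eqref{eq:whitney} gives $\diam U_a\le2^{i-4}$. In this case $c(v,u)\le\omega+\diam U_a\le2^{i-3}\le c(e)/8$, and we add nothing.\hfill\qed
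\end{proof}

\begin{lemma}\label{lem:group}
Every group $G$ with stopping level $j$ has length $c(G)=O(2^j)$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:tree}, and move each end of each $e\in G$ to a vertex of $S$ within distance $c(e)/8$. Some closed walk of length at most $2c(S)$ visits all vertices of $S$.

First assume $k\ge2^{13}$, so that $2^{\ell+9}\le k/8$. Let $Z\subseteq G$ with $|Z|\le2^{\ell+9}$. Order the moved ends of $Z$ along the closed walk. One of the two ways to pair consecutive points costs at most $c(S)$. The corresponding pairing of the original ends costs at most $c(S)+c(Z)/4$. Lemma~\ref{lem:pair} now gives
\[
c(Z)\le4c(S)\le2^{j+3}.
\]
By~\eqref{eq:stop}, every edge of $G$ has length at least $2^{j-5-\ell}$. So $2^{\ell+9}$ of them would have total length at least $2^{j+4}$. Hence $|G|<2^{\ell+9}$, and we may take $Z=G$.

Now assume $k<2^{13}$. Then $\ell=1$, and all edges of $G$ have level $i=j-6$. The closed walk has length at most $2^{i+8}$, so it splits the vertices of $S$ into at most $513$ parts of diameter at most $2^{i-1}$. Suppose that two distinct edges $(a,b),(x,y)\in G$ have their moved tails in a common part and their moved heads in a common part. Then
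\[
c(a,x)+c(b,y)\le2^i+\tfrac14\big(c(a,b)+c(x,y)\big)\le\tfrac34\big(c(a,b)+c(x,y)\big),
\]
contrary to~\eqref{eq:2opt}. Thus $|G|\le513^2$, and each edge of $G$ is shorter than $2^{j-5}$.\hfill\qed
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop:sum}.}
By Lemmas~\ref{lem:crowded} and~\ref{lem:group}, it remains to show that $\sum_j2^j|Y_j|=O(\log n/\log k)$. All stopping levels lie between $5-\log n$ and $5$.

Let $j\le5$ be a checkpoint. The points of $Y_j$ are more than $2^{j-5}$ apart along the circle, so $2^j|Y_j|\le32$. The relevant range contains at most $1+(\log n)/\ell=O(\log n/\log k)$ checkpoints.

If $j$ is not a checkpoint, every edge with stopping level $j$ sees level $j$. So each point of $Y_j$ is within distance $2^{j+2}$ of one of the at most $2^{-j}\Delta_j$ centers of level $j$. For nonempty $Y_j$, Lemma~\ref{lem:pack} with $h=j-7$ and $g=j+4$ gives
\[
2^{j-7}|Y_j|\le34\sum_{m=j-6}^{j+4}\Delta_m .
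\]
By~\eqref{eq:delta}, these levels contribute $O(1)$ in total.\hfill\qed

\subsection{The Case $k=2$}

The \emph{subtour LP} minimizes $\sum_ec(e)x_e$ over all $x\ge0$ with $x(\delta(v))=2$ for $v\in V$ and $x(\delta(W))\ge2$ for $\emptyset\ne W\subsetneq V$. Here $\delta(W)$ is the set of edges with exactly one end in $W$. Its value $\LP$ is at most the length of a shortest tour. We adapt the area argument of~\cite{HZZ}, with a fractional solution in place of the circle.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:lp}.}
Let $T$ be 2-optimal and let $x$ be an optimal LP solution. For every pair $\{u,v\}$, take a segment of length $c(u,v)$ and equip it with $x_{uv}$ times the Lebesgue measure. The disjoint union of the segments carries a measure $\mu$ of total mass $\LP$. For a city $a$ and the point $y$ at position $s$ on the segment from $u$ to $v$, define
\[
f_a(y)=\min\{c(a,u)+s,\ c(a,v)+c(u,v)-s\}.
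\]
The triangle inequality gives $f_a(y)+f_{a'}(y)\ge c(a,a')$ for all cities $a,a'$. On the segment, $f_a$ is 1-Lipschitz with end values $c(a,u)$ and $c(a,v)$. For $0\le r\le\max_vc(a,v)$, we therefore have
\begin{align*}
\mu\{f_a<r\}&\ge\sum_{\{u,v\}}x_{uv}\,\big|\min\{c(a,u),r\}-\min\{c(a,v),r\}\big|\\
&=\int_0^rx\big(\delta(\{v:c(a,v)\le s\})\big)\,ds\ \ge\ 2r .
\end{align*}
For an edge $(a,b)$ of $T$ of length $r$, let $Q_{ab}=\{(y,z):f_a(y)+f_b(z)<r\}$. Applying the estimate first to $b$ and then to $a$, we obtain
\[
(\mu\times\mu)(Q_{ab})\ge\int2\max\{r-f_a,0\}\,d\mu=2\int_0^r\mu\{f_a<s\}\,ds\ge2r^2 .
\]
A common point of $Q_{ab}$ and $Q_{a'b'}$ for two distinct edges would give $c(a,a')+c(b,b')<c(a,b)+c(a',b')$, contrary to~\eqref{eq:2opt}. So the sets are disjoint, and $2\sum_{e\in E(T)}c(e)^2\le\LP^2$. The Cauchy--Schwarz inequality yields $c(T)\le\sqrt{n/2}\cdot\LP$.

For every $n$ that is twice a square, \cite{HZZ} gives a 2-optimal tour that is $\sqrt{n/2}$ times as long as a shortest tour. On these instances our inequality must hold with equality.\hfill\qed

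\section{The Lower Bound on the Approximation Ratio}\label{sec:lower}

Chandra, Karloff, and Tovey~\cite{CKT} obtained long $k$-optimal tours from Euler tours in graphs of large girth, and Zhong~\cite{Zho} refined this method. The term $\gamma_k(n)$ below is essentially their bound. The term $\log n/\log k$ is the new part. It uses layers of increasingly fine paths, an idea from the Euclidean instances of~\cite{CKT} for $k=2$ and of~\cite{BHZ} for constant $k$.

\begin{theorem}\label{thm:lower}
The approximation ratio of the $k$-Opt heuristic for metric TSP is $\Omega(\gamma_k(n)+\log n/\log k)$.
\end{theorem}

Both terms come from a weighted form of the Euler tour construction.

\begin{lemma}\label{lem:trail}
Let $H$ be a connected graph with positive edge lengths $w$ and a spanning tree of length $\tau$. Let $W$ be a closed walk in $H$ with between $3$ and $n$ edges, none of them repeated. Suppose that
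\begin{equation}\label{eq:cycle}
w(C)\ge2w(R)
\end{equation}
for every cycle $C$ of $H$ and every $R\subseteq E(C)\cap E(W)$ with $|R|\le k$. Then $\rho_k(n)\ge w(W)/(2\tau)$.
\end{lemma}

\begin{proof}
Create one city for each visit of $W$ to a vertex. Repeat one visit as often as needed to obtain exactly $n$ cities. Distances are shortest path distances in $H$, and $T$ visits the cities in the order of $W$. By~\eqref{eq:cycle} with $|R|=1$, every edge of $W$ is a shortest path, so $c(T)=w(W)$. Doubling the spanning tree gives a tour of length at most $2\tau$.

Consider a $k$-change of $T$. The removed edges of positive length form a set $R\subseteq E(W)$ with $|R|\le k$. Replace each added edge by a shortest path in $H$, and let $P$ be the multiset of all edges on these paths. Then $R+P$ has even degrees. Hence the set $Z$ of edges with odd multiplicity in $R+P$ is an edge-disjoint union of cycles. Summing~\eqref{eq:cycle} over these cycles gives $w(Z\setminus R)\ge w(Z\cap R)$. Since $P$ contains both $Z\setminus R$ and $R\setminus Z$, we get $w(P)\ge w(R)$. So the change is not improving, and $T$ is $k$-optimal.\hfill\qed
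\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:lower}.}
We first show $\rho_k(n)\ge\gamma/3$ for $\gamma=\gamma_k(n)$. We may assume $\gamma>3$. Take a graph attaining $\gamma$, and remove the edges of one cycle after another until a forest remains. The removed cycles form a graph with even degrees. Some component $H$ of it has at least $(\gamma-1)|V(H)|$ edges. Give all edges length~$1$, and let $W$ be an Euler tour of $H$. Condition~\eqref{eq:cycle} holds because the girth is at least $2k$. Lemma~\ref{lem:trail} gives $\rho_k(n)\ge(\gamma-1)/2\ge\gamma/3$.

If $k<\sqrt{\log n}$, then~\eqref{eq:gamma} gives $\gamma\ge2^{\sqrt{\log n}/2}/6=\Omega(\log n)$, and we are done. So assume $k\ge\sqrt{\log n}$, and let $p$ be the largest even integer with $p\le\log n/(5\log k)$. If $p=0$, then $\log n/\log k<10$ and nothing is left to prove. Otherwise we show $\rho_k(n)\ge p/4$, which is at least $\log n/(40\log k)$.

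Put $q=2kp$. The graph $H$ contains $p$ paths, called \emph{layers}, which share their two end vertices and are otherwise disjoint. Layer $i$ consists of $q^i$ edges of length $q^{-i}$, for $i=1,\dots,p$. Each vertex has a \emph{position} in $[0,1]$, namely its distance along its layer from the first end vertex. For $i<p$, we join each inner vertex of layer $i$ to the vertex of layer $i+1$ with the same position. This edge is called a \emph{spoke} and has length
\[
2kq^{-(i+1)}=q^{-i}/p .
\]
The spokes have total length less than~$1$. Together with layer $p$ they form a spanning tree, so $\tau<2$.

As $p$ is even, there is a closed walk $W$ that traverses the layers one after another in alternating directions. It has length $p$. From $p\le\log n\le k^2$ we get $q\le k^4$, so $W$ has at most $2q^p\le k^{5p}\le n$ edges.

It remains to verify~\eqref{eq:cycle}. Let $C$ be a cycle, and let $R$ be a set of at most $k$ layer edges of $C$. Let $i$ be the smallest index such that $C$ contains an inner vertex of layer $i$. Then $C$ uses no edge of an earlier layer and no spoke to an earlier layer.

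If $C$ has no spoke between the layers $i$ and $i+1$, it contains all of layer $i$. The rest of $C$ leads back from position~$1$ to position~$0$. Hence $w(C)\ge2$, while $w(R)\le k/q\le1$.

Otherwise, let $\alpha$ be the total length of the edges of $C$ in layer $i$. The cycle passes every position that does not belong to a vertex an even number of times, and at most one of these passages is in layer $i$. So the layer edges of $C$ have total length at least $2\alpha$. Each edge of $R$ outside layer $i$ has length at most $q^{-(i+1)}$. Counting the spoke as well, we obtain
\[
w(C)\ge2\alpha+2kq^{-(i+1)}\ge2w(R).
\]
Thus Lemma~\ref{lem:trail} applies and gives $\rho_k(n)\ge p/4$.\hfill\qed

\end{document}
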